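\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{gtheorem}{Theorem}
\newtheorem{gcorollary}[gtheorem]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Approximating Network Reliability within a Subexponential Factor\\
in Deterministic Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the edges of an $n$-vertex graph fail independently, each with
its own probability. The \emph{all-terminal reliability} of the graph is the
probability that the surviving edges still connect it. Randomized algorithms
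approximate this quantity arbitrarily well in polynomial time. For general
graphs, however, the known deterministic polynomial time algorithms may err by
an exponential factor.

We show that an exponential error is not necessary. We give a deterministic
polynomial time algorithm that approximates the reliability within a factor of
$\exp(O(n(\log\log n)^2/\log n))$, with no assumption on the degrees or on the
failure probabilities. The algorithm applies to the \emph{random-cluster model}
with any cluster weight $0\le q\le1$. It therefore gives the same guarantee for
the number of forests and for the \emph{Tutte polynomial} at all $x,y\ge1$ with
$(x-1)(y-1)\le1$.
\end{abstract}

\section{Introduction}

How likely is a network with unreliable links to stay connected? Computing this
probability exactly is \#P-hard \cite{PB83}. Guo \& Jerrum \cite{GJ19} gave a
fully polynomial time randomized approximation scheme (FPRAS) for it, but
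deterministic algorithms lag far behind. As far as we know, it has been open
whether a deterministic polynomial time algorithm can even achieve the ratio
$(1+\epsilon)^n$ on all $n$-vertex graphs, for every fixed $\epsilon>0$.
Anari \& Rezaei asked the same question about the permanent, and it was recently
answered by Dong \& Jain \cite{DJ26} and by Kudria, Luo, and Majid
\cite{KLM26}. In this paper we answer it for network reliability.

\paragraph{The model.}
A \emph{network} is a connected simple graph $G=(V,E)$, with $n\ge2$ vertices
and $m$ edges, in which each edge $e$ has a rational \emph{failure probability}
$0<p_e<1$.\footnote{Nothing is lost by these conventions. We may discard loops
and edges that always fail, contract edges that never fail, merge parallel
edges, and treat the connected components separately.}
The edges fail independently. Let $X\subseteq E$ be the set of surviving edges
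and let $k(X)$ be the number of connected components of $(V,X)$. Given a
rational \emph{cluster weight} $0\le q\le1$, we wish to approximate
$$
Z_G=\Ex\left[q^{k(X)-1}\right],
$$
where $0^0=1$. For $q=0$ this is the \emph{all-terminal reliability} of $G$.
For $q>0$ it is the partition function of the \emph{random-cluster model}, up
to normalization. We write $|G|$ for the bit length of the whole input,
including $q$.

\paragraph{Our contribution.}
Our main result trades running time for accuracy. Its proof occupies Sections
\ref{section:Sparse}, \ref{section:Wiring}, and \ref{section:Transform}.

\begin{gtheorem}\label{gtheorem:Main}
There is a deterministic algorithm that, given a network $G$, a cluster weight
$0\le q\le1$, and an integer $t\ge2$, runs in time $t^{O(t)}\cdot\poly(|G|)$
and returns a rational $\widetilde Z>0$ such that
$$
|\ln\widetilde Z-\ln Z_G|=O\left(\frac{n\log t}{t}\right).
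$$
The hidden constants are absolute. In particular, taking
$t=\Theta(\log n/\log\log n)$ approximates $Z_G$ within a factor of
$\exp(O(n(\log\log n)^2/\log n))$ in deterministic polynomial time.
\end{gtheorem}

Thus the ratio $(1+\epsilon)^n$ is attained for every fixed $\epsilon>0$, in a
polynomial time whose exponent does not depend on $\epsilon$. Several counting
problems inherit the guarantee.

\begin{gcorollary}\label{gcorollary:Tutte}
Given a connected simple graph, the following can be approximated within a
factor of $\exp(O(n(\log\log n)^2/\log n))$ in deterministic polynomial time:\\
(a) the Tutte polynomial $T(x,y)$ at any given rationals $x,y\ge1$ with
$(x-1)(y-1)\le1$, including the number $T(2,1)$ of forests; and\\
(b) the number of connected spanning subgraphs with a given number of edges.
\end{gcorollary}

We do not obtain a deterministic fully polynomial time approximation scheme
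(FPTAS), and that problem remains open. Section~\ref{section:Limits} shows that
replacing $\log n$ in the denominator by any higher power of $\log n$ would
already give a deterministic approximation scheme with running time
$\exp(O(n^{1-c}))\cdot\poly(|G|)$ at fixed accuracy, for some $c>0$.

\paragraph{Related work.}
Karger \cite{Karg99} gave an FPRAS for the probability that a network becomes
\emph{disconnected}, and a deterministic scheme for the case in which this
probability is very small. These results give no multiplicative estimate of the
reliability when the latter is tiny. The FPRAS of \cite{GJ19} does, and Anari,
Liu, Oveis Gharan, and Vinzant \cite{ALOV19} gave one for the random-cluster
model with $0<q\le1$. On the deterministic side, Anari, Oveis Gharan, and
Vinzant \cite{AOV18} approximate the number of bases of a rank $r$ matroid
within a factor of $2^{O(r)}$. This covers the forests and the connected
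spanning subgraphs of each size, with exponential error. Exact evaluation is
possible in time $2^n\cdot\poly(|G|)$ \cite{BHKK08}.

The work closest to ours is the recent preprint \cite{RC26} on locally
tree-like graphs. For $0<q<1$, it writes the random-cluster model with an
external field as a polymer model with negative activities, and obtains a
zero-free polydisc from the theorem of Scott \& Sokal \cite{SS05}. Our
Lemma~\ref{lemma:Positive} is a form of that observation, and we claim no
novelty for it. For $q=0$, the same structure underlies the cluster popping
algorithm of Gorodezky \& Pak \cite{GP14,GJ19}. Truncating the expansion of a
logarithm and summing over small connected sets follows Barvinok \cite{Barv16}
and Patel \& Regts \cite{PR17}. What we add is an error bound that needs no
external field and is uniform in $q$, in the failure probabilities, and in the
degrees.

We also use the edge strengths of Bencz\'ur \& Karger \cite{BK15} and the
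sparsifiers of Batson, Spielman, and Srivastava \cite{BSS12}. Feng, Guo, and
Zhang \cite{FGZ26} use strengths to speed up the randomized approximation of
reliability. Yin \& Zhang \cite{YZ26} remove degree restrictions from
deterministic counting for several spin systems by a different method.

\paragraph{Techniques.}
To \emph{wire} a set of vertices is to merge it into a single vertex. Let
$f(B)$ be the value of $-\ln Z_G$ after everything outside $B$ is wired. It
turns out that $f(B)=\sum_{\Gamma\subseteq B}\nu(\Gamma)$ for non-negative
\emph{masses} $\nu(\Gamma)$. The mass of a small set is easy to compute. A
random set of about $n/t$ vertices meets any given set of more than $t$ vertices
with constant probability. So if wiring few vertices had little effect on $f$,
then the large sets would carry little mass and could be ignored.

This hope fails, because a single vertex can have an arbitrarily large effect.
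For example, it may belong to a group that is attached to the rest of the
network only by links that almost always fail. Our main tool, the \emph{wiring
lemma} of Section~\ref{section:Wiring}, shows that such effects can be read off
the cut structure. We define an explicit potential $\varphi$ that counts the
strong components at every scale. Wiring $d$ vertices changes $f$ and $\varphi$
by the same amount, up to $O(d\log(2n/d))$, whatever the probabilities are.

We use this lemma twice in Section~\ref{section:Sparse}. First, it lets us wire
all vertices of high degree and one vertex of every large strong component, at
a price that we can compute. Second, it shows that once this is done, the large
sets do carry little mass. This settles the case of sparse networks. In
Section~\ref{section:Transform} we prove that a cut sparsifier with relative
error $\eta$ changes $\ln Z_G$ by only $O(\eta n)$, which reduces the general
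case to the sparse one.

\section{Preliminaries}\label{section:Preliminaries}

Let $\lambda_e=(1-p_e)/p_e$ be the odds that $e$ survives. For numbers $y_e$
indexed by edges, write $y^F=\prod_{e\in F}y_e$. The probability of an outcome
$X$ is then proportional to $\lambda^X$.

\paragraph{Wired networks.}
Fix a \emph{root} $\rho\in V$ and let $V_0=V\setminus\{\rho\}$. For
$B\subseteq V_0$, let $E_B$ be the set of edges with at least one end in $B$,
and let $G_B$ be the multigraph with edge set $E_B$ obtained by merging
$V\setminus B$ into one vertex. Let $k_B(X)$ be the number of components of
$(V,X)$ that are contained in $B$. It depends only on $X\cap E_B$, and is one
less than the number of components that these edges form in $G_B$. Define
$$
Z(B)=\Ex\left[q^{k_B(X)}\right]\qquad\text{and}\qquad f(B)=-\ln Z(B).
$$
Since $G$ is connected, $Z(B)>0$. Also $f(\emptyset)=0$ and $f(V_0)=-\ln Z_G$.

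The value $Z(B)$ can be computed exactly in time
$(|B|+1)^{O(|B|)}\cdot\poly(|G|)$. For a set $S$ of vertices of $G_B$, let
$r(S)$ be the probability that the surviving edges inside $S$ connect it.
Conditioning on the component of a fixed $s\in S$ gives the standard recurrence
$$
r(S)=1-\sum_{s\in S'\subsetneq S}r(S')\,p^{E(S',S\setminus S')},
$$
where $E(S',S\setminus S')$ is the set of edges between the two sets. The
values $r(S)$ determine the probability of each partition of $G_B$ into
components, and we sum over these partitions.

\paragraph{Masses.}
The \emph{mass} of $\Gamma\subseteq V_0$ is
$\nu(\Gamma)=\sum_{B\subseteq\Gamma}(-1)^{|\Gamma\setminus B|}f(B)$. By
M\"obius inversion,
\begin{equation}\label{equation:Mobius}
f(B)=\sum_{\Gamma\subseteq B}\nu(\Gamma).
\end{equation}

\begin{observation}\label{observation:Connected}
If $G[\Gamma]$ is disconnected, then $\nu(\Gamma)=0$.
\end{observation}
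\begin{proof}
Split $\Gamma$ into nonempty sets $\Gamma_1,\Gamma_2$ with no edge between
them. For $B\subseteq\Gamma$ we have $k_B=k_{B\cap\Gamma_1}+k_{B\cap\Gamma_2}$,
and the two summands depend on disjoint sets of edges. Hence
$f(B)=f(B\cap\Gamma_1)+f(B\cap\Gamma_2)$. The alternating sum of each of these
two terms vanishes.
\end{proof}

The next lemma is in the spirit of \cite{SS05,RC26}. We include a direct proof
that covers $q=0$ as well.

\begin{lemma}\label{lemma:Positive}
We have $\nu(\Gamma)\ge0$ for every $\Gamma\subseteq V_0$.
\end{lemma}
\begin{proof}
Let $Q=q-1\in[-1,0]$ and $\pi_v=\prod_{e\ni v}p_e$. For $S\subseteq V$, let
$E(S)$ be the set of edges inside $S$, and let $k(S,Y)$ be the number of
components of $(S,Y)$. Expand $(1+Q)^{k_B(X)}$ as a sum over collections of
components, and let $S$ denote the union of a collection. This gives
$Z(B)=\sum_{S\subseteq B}h(S)$, where
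\begin{align*}
h(S)&=p^{E(S,V\setminus S)}\,p^{E(S)}\sum_{Y\subseteq E(S)}\lambda^YQ^{k(S,Y)}\\
&=\Big(\prod_{v\in S}\pi_v\Big)(1+\lambda)^{E(S)}
  \sum_{Y\subseteq E(S)}\lambda^YQ^{k(S,Y)}\\
&=\Big(\prod_{v\in S}\pi_v\Big)\sum_{F\subseteq E(S)}\lambda^F
  \sum_{Y\subseteq F}(1+\lambda)^YQ^{k(S,Y)}.
\end{align*}
The last equality is verified by fixing $Y$ and summing over $F\supseteq Y$.

Denote the innermost sum by $P(J)$, where $J=(S,F)$, and define $P$ in the same
way for multigraphs. It is multiplicative over the components of $J$. We claim
that $P(J)\le0$ when $J$ is connected. A single vertex gives $P(J)=Q$. If $e$
is a bridge, then $P(J)=(Q+1+\lambda_e)P(J/e)$. If $e$ is not a bridge, then
$P(J)=P(J-e)+(1+\lambda_e)P(J/e)$, where $J/e=J-e$ for a loop. The claim
follows by induction on the number of edges.

For nonempty $K\subseteq V_0$, put
$z(K)=-(\prod_{v\in K}\pi_v)\sum_F\lambda^FP((K,F))\ge0$, where $F$ ranges over
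the subsets of $E(K)$ that connect $K$. Grouping by the components of $(S,F)$
shows that $Z(B)$ is the sum of $\prod_i(-z(K_i))$ over all families $\{K_i\}$
of disjoint nonempty subsets of $B$. Consequently, for every vertex $v$,
\begin{equation}\label{equation:Recurrence}
Z(B)=Z(B\setminus\{v\})-\sum_{v\in K\subseteq B}z(K)\,Z(B\setminus K).
\end{equation}

We prove by induction on $|A|$ that all subsets of $A\subseteq V_0$ have
non-negative mass. The case $A=\emptyset$ is trivial, so fix $v\in A$. Let
$\mathcal P$ be the cone of non-negative combinations of the functions
$B\mapsto\ind[\Gamma\subseteq B]$ on the subsets of $A$. It is closed under
products and pointwise limits. By (\ref{equation:Mobius}) and
(\ref{equation:Recurrence}), $Z(B)/Z(B\setminus\{v\})=1-g(B)$, where
$$
g(B)=\sum_{v\in K\subseteq A}z(K)\,\ind[K\subseteq B]\,
\exp\Bigg(\sum_{\substack{\Gamma\subseteq A\setminus\{v\}\\
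\Gamma\cap K\ne\emptyset}}\nu(\Gamma)\,\ind[\Gamma\subseteq B]\Bigg).
$$
The induction hypothesis shows that $g$ and $B\mapsto f(B\setminus\{v\})$
belong to $\mathcal P$. Moreover, $0\le g<1$ because $Z$ is positive. Therefore
$f(B)=f(B\setminus\{v\})+\sum_{i\ge1}g(B)^i/i$ belongs to $\mathcal P$. This
completes the induction, as the coefficients in (\ref{equation:Mobius}) are
unique.
\end{proof}

\paragraph{Strong components.}
Regard the odds $\lambda_e$ as edge weights. For $\theta>0$, a vertex set $S$
is \emph{$\theta$-strong} if every cut of $G[S]$ has weight at least $\theta$.
Single vertices are $\theta$-strong for all $\theta$. The maximal
$\theta$-strong sets are the \emph{$\theta$-components}. They partition $V$,
and the partition is refined as $\theta$ grows. A \emph{strong component} is a
$\theta$-component for some $\theta$, so the strong components form a laminar
family. The \emph{strength} $\kappa_e$ of an edge is the largest $\theta$ for
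which its two ends lie in one $\theta$-component. The strong components and the
strengths can be found in deterministic polynomial time by repeated minimum cut
computations.

\begin{theorem}[Bencz\'ur \& Karger \cite{BK15}]\label{theorem:BK}
The loads $x_e=\lambda_e/\kappa_e$ satisfy $\sum_{e\in E}x_e\le n-1$.
\end{theorem}

Strengths and strong components always refer to $G$ itself, and not to a wired
version of it. For $B\subseteq V_0$, let $c_\theta(B)$ be the number of
$\theta$-components contained in $B$. The \emph{potential} and the
\emph{volume} of $B$ are
$$
\varphi(B)=\int_q^1c_\theta(B)\,\frac{d\theta}{\theta}
\qquad\text{and}\qquad
\vol(B)=|B|+\sum_{e\in E_B}x_e\le2n .
$$
The integral is finite even for $q=0$, because $V$ is the only
$\theta$-component when $\theta$ is small. Since $c_\theta(B)$ changes only at
the strengths, $\varphi(B)$ is the logarithm of a rational that can be computed
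in polynomial time.

\section{An algorithm for sparse networks}\label{section:Sparse}

Fix an integer $t\ge2$, and let $\Delta=2m/n\ge1$ be the average degree of $G$.
This section proves the following version of Theorem~\ref{gtheorem:Main}.

\begin{theorem}\label{theorem:Sparse}
There is a deterministic algorithm that approximates $\ln Z_G$ within an
additive error of $O(n\log t/t)$ in time $(t\Delta)^{O(t)}\cdot\poly(|G|)$.
\end{theorem}

The analysis rests on the next lemma, whose proof is given in
Section~\ref{section:Wiring}.

\begin{lemma}[Wiring lemma]\label{lemma:Wiring}
Let $B'\subseteq B\subseteq V_0$ and $d=|B\setminus B'|$. Then
$$
\Big|\big(f(B)-f(B')\big)-\big(\varphi(B)-\varphi(B')\big)\Big|
\le d\ln\frac{2\e\,\vol(B)}{d},
$$
where the right hand side is $0$ if $d=0$.
\end{lemma}

The right hand side is at most $\beta(d)=d\ln(4\e n/d)$. The function $\beta$
is concave and increasing on $[0,4n]$.

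\paragraph{The estimator.}
Let $W$ consist of the root, all vertices of degree greater than $t\Delta$, and
one vertex from each inclusion-minimal member of the family of strong components
with more than $t$ vertices. These minimal members are disjoint, so
$|W|\le1+2n/t$. Let $A=V\setminus W$. Every vertex of $A$ has degree at most
$t\Delta$, and every strong component contained in $A$ has at most $t$
vertices. Our estimate of $f(V_0)=-\ln Z_G$ is
$$
\mathcal A=\varphi(V_0)-\varphi(A)
+\sum_{\Gamma\subseteq A,\ |\Gamma|\le t}\nu(\Gamma).
$$
By (\ref{equation:Mobius}) and Lemmas \ref{lemma:Positive} and
\ref{lemma:Wiring},
\begin{equation}\label{equation:Error}
|f(V_0)-\mathcal A|\le\beta(2n/t)+\tau,
\qquad\text{where}\qquad
\tau=\sum_{\Gamma\subseteq A,\ |\Gamma|>t}\nu(\Gamma).
\end{equation}

\paragraph{The mass of the large sets.}
Small sets may still have enormous masses. To bound $\tau$, we subtract their
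contribution in a way that cancels the potential exactly.

\begin{lemma}\label{lemma:Tail}
We have $\tau\le(4\ln t+10)\,n/t$.
\end{lemma}
\begin{proof}
Call the maximal strong components contained in $A$ \emph{cells}. The cells
partition $A$, and each has at most $t$ vertices. Below, $C$ ranges over the
cells. Every strong component contained in $A$ lies in one cell, so
\begin{equation}\label{equation:Additive}
\varphi(B)=\sum_C\varphi(B\cap C)\qquad\text{for all }B\subseteq A.
\end{equation}

Let $U$ contain each vertex of $A$ independently with probability $1/t$. This
set is used only in the analysis. Consider
$$
\Psi=\big(f(A)-f(A\setminus U)\big)-\sum_C\big(f(C)-f(C\setminus U)\big).
$$
By (\ref{equation:Mobius}), $\Psi$ is the total mass of the subsets of $A$ that
meet $U$ and do not lie in a single cell. A set of more than $t$ vertices does
not lie in a single cell, and it meets $U$ with probability at least $1-1/\e$.
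As all masses are non-negative,
\begin{equation}\label{equation:PsiLower}
\Ex[\Psi]\ge(1-1/\e)\,\tau .
\end{equation}

Now apply Lemma~\ref{lemma:Wiring} to each of the differences in $\Psi$. The
potentials cancel by (\ref{equation:Additive}), and we are left with
$$
\Psi\le\beta(|U|)+\sum_C|U\cap C|\,\ln\big(2\e\,\vol(C)\big).
$$
Jensen's inequality gives $\Ex[\beta(|U|)]\le\beta(n/t)=(n/t)\ln(4\e t)$. For
the second term, $|C|\le t$ and $\ln y\le y-1$ imply that
$\ln(2\e\,\vol(C))\le\ln(2t)+\vol(C)/|C|$. Each edge touches at most two cells,
so $\sum_C\vol(C)\le3n$ by Theorem~\ref{theorem:BK}. Hence
$$
\Ex[\Psi]\le\frac nt\big(\ln(4\e t)+\ln(2t)+3\big)\le\frac nt\,(2\ln t+6.1).
$$
Together with (\ref{equation:PsiLower}), this proves the lemma.
\end{proof}

Since $\beta(2n/t)=(2n/t)\ln(2\e t)$, inequality (\ref{equation:Error}) and
Lemma~\ref{lemma:Tail} show that $|f(V_0)-\mathcal A|=O(n\log t/t)$.

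\paragraph{Computing the estimator.}
By Observation~\ref{observation:Connected}, only connected sets $\Gamma$
contribute to $\mathcal A$. A connected set of at most $t$ vertices is the
vertex set of a walk of length less than $2t$ in $G[A]$. Therefore there are at
most $n(t\Delta)^{O(t)}$ such sets, and we can list them by listing the walks.
Each mass is a signed sum of at most $2^t$ values $f(B)$ with $|B|\le t$. Each
of these is the logarithm of a rational that we compute in time
$t^{O(t)}\cdot\poly(|G|)$. Evaluating all logarithms to
$O(\log n+t\log(t\Delta))$ bits after the binary point keeps the total rounding
error below $1/t$. This establishes Theorem~\ref{theorem:Sparse}.

\section{The wiring lemma}\label{section:Wiring}

In this section we prove Lemma~\ref{lemma:Wiring}. Let $U=B\setminus B'$ and
assume that $d=|U|\ge1$. Let $a(y)$ be the number of $y$-components that are
contained in $B$ and meet $U$, so that
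$$
\Phi:=\varphi(B)-\varphi(B')=\int_q^1a(y)\,\frac{dy}{y}.
$$
Note that $a(y)=0$ for all sufficiently small $y>0$. For an edge set $X$, let
$j(X)=k_B(X)-k_{B'}(X)$. This is the number of components of $(V,X)$ that are
contained in $B$ and meet $U$, so $0\le j(X)\le d$. Write $X_{\ge y}$ for the
set of edges of $X$ with strength at least $y$. Finally, define
$$
\Sigma=\sum_{X\subseteq E_B}\lambda^Xq^{k_B(X)}
\qquad\text{and}\qquad
\Sigma'=\sum_{X\subseteq E_B}\lambda^Xq^{k_{B'}(X)} .
$$
Then $\Sigma/\Sigma'=Z(B)/Z(B')$. As $|B|\le\vol(B)$, it suffices to prove
\begin{equation}\label{equation:TwoSides}
\left(\frac{2\e|B|}{d}\right)^{-d}\e^{-\Phi}
\le\frac{\Sigma}{\Sigma'}\le
\left(\frac{\e\,\vol(B)}{d}\right)^{d}\e^{-\Phi}.
\end{equation}
We get the lower bound by adding at most $d$ edges to each outcome, and the
upper bound by removing at most $d$ edges.

\paragraph{Adding strong edges.}
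Fix $X\subseteq E_B$ and let $j=j(X)$. We extend $X$ in $G_B$ as in Kruskal's
algorithm. There is one stage for each strength $\theta>q$, in decreasing
order. In stage $\theta$ we add edges of strength $\theta$ that join two
different current components, one at a time, for as long as possible. The whole
process stops as soon as $j$ edges have been added. Let $\mathcal F(X)$ be the
family of the edge sets that the process can add.

When stage $\theta$ is completed, the components are those of
$X\cup E_{\ge\theta}$, whichever edges were chosen. So all members of
$\mathcal F(X)$ have the same size $\ell\le j$ and the same list of strengths
$\theta_1\ge\dots\ge\theta_\ell$.

\begin{proposition}\label{proposition:Choices}
We have $\sum_{F\in\mathcal F(X)}\lambda^F\ge\prod_{i=1}^{\ell}(\theta_i/2)$.
\end{proposition}
\begin{proof}
Consider a moment in stage $\theta$ at which $r\ge1$ more merges would complete
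the stage. View the current components as a partition of $V$, with
$V\setminus B$ inside one class. At least $r+1$ classes are left by an edge of
strength $\theta$. Each such class splits a $\theta$-component $S$, so the edges
of $G[S]$ that leave it have total weight at least $\theta$. These edges belong
to $E_B$. Their strength is at least $\theta$, and hence exactly $\theta$,
since the earlier stages are complete. Each edge leaves at most two classes.
Thus the edges that may be added next have total weight at least $r\theta/2$.

If the stage adds $b$ edges, then the possible ordered sequences of additions
have total weight at least $b!\,(\theta/2)^b$. An edge set arises from at most
$b!$ sequences, so the possible sets have total weight at least $(\theta/2)^b$.
Multiplying over the stages gives the bound.
\end{proof}

\begin{proposition}\label{proposition:Price}
We have $q^{j-\ell}\prod_{i=1}^{\ell}\theta_i\ge\e^{-\Phi}$.
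\end{proposition}
\begin{proof}
Fix $y\in(q,1]$ and consider a component of $(V,X\cup E_{\ge y})$ contained in
$B$. If it meets $U$, then it contains one of the $y$-components counted by
$a(y)$. Otherwise it contains one of the components counted by $k_{B'}(X)$.
Therefore $k_B(X\cup E_{\ge y})\le a(y)+k_{B'}(X)$. The number of added edges
of strength at least $y$ is thus
$$
\ell(y)=\min\big\{j,\ k_B(X)-k_B(X\cup E_{\ge y})\big\}\ge j-a(y).
$$
If $q=0$, then taking $y$ small shows that $\ell=j$, and the first term below is
to be omitted. In all cases,
$$
(j-\ell)\ln\frac1q+\sum_{i=1}^{\ell}\ln\frac1{\min\{1,\theta_i\}}
=\int_q^1\big(j-\ell(y)\big)\frac{dy}{y}\le\Phi ,
$$
which implies the proposition.
\end{proof}

For $F\in\mathcal F(X)$ we have $k_B(X\cup F)=k_{B'}(X)+j-\ell$. The two
propositions therefore give
$$
\sum_{F\in\mathcal F(X)}\lambda^{X\cup F}q^{k_B(X\cup F)}
\ge2^{-d}\,\e^{-\Phi}\,\lambda^Xq^{k_{B'}(X)} .
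$$
Sum this inequality over $X$. Every edge of $F$ is a bridge of $Y=X\cup F$ in
$G_B$, and $Y$ has at most $|B|$ bridges there. So a given $Y$ appears on the
left at most $\sum_{i\le d}\binom{|B|}{i}\le(\e|B|/d)^d$ times. This proves the
lower bound in (\ref{equation:TwoSides}).

\paragraph{Removing weak edges.}
For the upper bound, we show that every outcome contains sufficiently weak
edges that become redundant once $U$ is wired.

\begin{proposition}\label{proposition:Removal}
Every $Y\subseteq E_B$ has a subset $F$ such that $|F|\le d$,
$k_{B'}(Y\setminus F)=k_{B'}(Y)$, and $q^{j(Y)}\kappa^F\le\e^{-\Phi}$.
\end{proposition}
\begin{proof}
Let $T$ be a maximal forest of $Y$ in $G_B$. Now wire $U$ as well, and let
$T'\subseteq T$ be a maximal forest in $G_{B'}$, chosen greedily in order of
decreasing strength. Then $k_{B'}(T')=k_{B'}(T)=k_{B'}(Y)$.

Fix $y>0$. The number of edges of $T$ with strength less than $y$ is
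$k_B(T_{\ge y})-k_B(Y)$. By the greedy choice, the corresponding number for
$T'$ is $k_{B'}(T_{\ge y})-k_{B'}(Y)$. So $T\setminus T'$ has exactly
$j(T_{\ge y})-j(Y)$ edges of strength less than $y$. Taking $y$ large shows
that $|T\setminus T'|=d-j(Y)\le d$. Moreover, $j(T_{\ge y})\ge a(y)$, because no
edge of $T_{\ge y}$ leaves a $y$-component.

Let $F$ consist of the edges of $T\setminus T'$ with strength less than $1$.
Since $T'\subseteq Y\setminus F$, the first two requirements hold. The third is
trivial if $q=0$ and $j(Y)>0$. Otherwise,
$$
\ln\frac1{q^{j(Y)}\kappa^F}
\ge\int_q^1\Big(j(Y)+|\{e\in F:\kappa_e<y\}|\Big)\frac{dy}{y}
\ge\int_q^1a(y)\,\frac{dy}{y}=\Phi ,
$$
as required.
\end{proof}

Recall that $\lambda_e=\kappa_ex_e$. With $F$ as in
Proposition~\ref{proposition:Removal},
$$
\lambda^Yq^{k_B(Y)}
=\lambda^{Y\setminus F}q^{k_{B'}(Y\setminus F)}\cdot q^{j(Y)}\kappa^F\cdot x^F
\le\e^{-\Phi}\,\lambda^{Y\setminus F}q^{k_{B'}(Y\setminus F)}\,x^F .
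$$
The pair $(Y\setminus F,F)$ determines $Y$. Summing over $Y$ and using
$\vol(B)\ge d$, we obtain
$$
\frac{\Sigma}{\Sigma'}
\le\e^{-\Phi}\sum_{F\subseteq E_B,\ |F|\le d}x^F
\le\e^{-\Phi}\sum_{i=0}^d\frac{\vol(B)^i}{i!}
\le\e^{-\Phi}\left(\frac{\vol(B)}{d}\right)^d\sum_{i=0}^d\frac{d^i}{i!}.
$$
The last sum is at most $\e^d$. This proves the upper bound in
(\ref{equation:TwoSides}), and with it Lemma~\ref{lemma:Wiring}.

\section{Transforming general networks into sparse networks}
\label{section:Transform}

It remains to remove the dependence on the average degree from
Theorem~\ref{theorem:Sparse}. Here we describe a network by its \emph{rates}
$w_e=\ln(1/p_e)$, with $w_e=0$ for pairs of vertices that are not edges. Write
$w(F)=\sum_{e\in F}w_e$. We say that non-negative rates $w'$
\emph{$\eta$-approximate} $w$ if $|w'(C)-w(C)|\le\eta\,w(C)$ for every cut $C$.

\begin{lemma}\label{lemma:Stability}
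Let $G$ and $G'$ be networks on $V$ with rates $w$ and $w'$. If $w'$
$\eta$-approximates $w$ for some $\eta\le1/2$, then
$|\ln Z_{G'}-\ln Z_G|\le2\eta n$.
\end{lemma}
\begin{proof}
For $0\le s\le1$, let $\Prob_s$ be the law of $X$ under the rates
$w^s=(1-s)w+sw'$, and let $\zeta(s)=\sum_X\Prob_s(X)q^{k(X)-1}>0$. Let
$\partial X$ be the set of pairs of vertices that lie in different components
of $(V,X)$. Adding $e$ to $X$ increases $q^{k(X)-1}$ by $(1-q)q^{k(X)-2}$ if
$e\in\partial X$, and does not change it otherwise. The derivative of the
survival probability of $e$ with respect to its rate equals its failure
probability. Hence
$$
\zeta'(s)=(1-q)\sum_{X:\,k(X)\ge2}\Prob_s(X)\,q^{k(X)-2}
\big(w'(\partial X)-w(\partial X)\big).
$$
The weight of $\partial X$ is half the sum of the weights of the cuts around
the components. Therefore
$|w'(\partial X)-w(\partial X)|\le\eta\,w(\partial X)\le2\eta\,w^s(\partial X)$.

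For $e\in\partial X$ and $Y=X\cup\{e\}$, the inequality
$w^s_e\le\exp(w^s_e)-1$ gives
$$
\Prob_s(X)\,q^{k(X)-2}\,w^s_e\le\Prob_s(Y)\,q^{k(Y)-1}.
$$
Each $Y$ arises in this way once for each of its bridges, that is, fewer than
$n$ times. So $|\zeta'(s)|\le2\eta n\,\zeta(s)$, and integrating over $s$ proves
the lemma.
\end{proof}

\begin{theorem}[Batson, Spielman, and Srivastava \cite{BSS12}]
\label{theorem:BSS}
Given an $n$-vertex graph with non-negative edge weights and $0<\eta<1$, one can
find in deterministic polynomial time a reweighted subgraph with $O(n/\eta^2)$
edges in which every cut has between $1-\eta$ and $1+\eta$ times its original
weight.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{gtheorem:Main}]
Let $\eta=1/(10t)$. Round the rates of $G$ to rationals with relative error at
most $\eta$, and apply Theorem~\ref{theorem:BSS}. For each edge of the result,
choose a rational failure probability whose rate is within relative error
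$\eta$ of the edge's weight. The weights are at most $2w(E)=O(|G|)$, so these
probabilities have polynomial bit length. We get a network $G'$ of average
degree $O(t^2)$ whose rates $(1/t)$-approximate those of $G$. By
Lemma~\ref{lemma:Stability}, $|\ln Z_{G'}-\ln Z_G|\le2n/t$. Apply
Theorem~\ref{theorem:Sparse} to $G'$, and return the exponential of its answer,
rounded to relative error $1/t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gcorollary:Tutte}]
For (a) with $y>1$, take $p_e=1/y$ and $q=(x-1)(y-1)$. The subgraph expansion
of the Tutte polynomial reads $T(x,y)=y^m(y-1)^{1-n}Z_G$. If $y=1$, use
$y=1+1/(mx)$ instead. Since $T$ has non-negative coefficients and degree at
most $m$ in $y$, this changes its value by a factor of at most $\e$.

For (b), let $N_j$ count the connected spanning subgraphs with $j$ edges, where
$n-1\le j\le m$. By (a), we can approximate
$N(\lambda)=\sum_jN_j\lambda^j=\lambda^{n-1}T(1,1+\lambda)$ at any rational
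$\lambda>0$. The sequence $N_j$ counts, in reverse order, the independent sets
of the cographic matroid by size, so it is log-concave \cite{AHK18}. Adding or
removing one edge shows that the ratios of consecutive terms lie in $[1/m,m]$.
Hence, for each $j$, some $\lambda\in[1/m,m]$ makes $N_j\lambda^j$ the largest
term of $N(\lambda)$. It follows that the minimum of $N(\lambda)/\lambda^j$
over a geometric grid of ratio $1+1/m$ covering this interval lies between
$N_j$ and $\e(m+1)N_j$. The grid has $O(m\log m)$ points, and we approximate
$N$ at each of them.
\end{proof}

\section{Consequences of a better ratio}\label{section:Limits}

A standard powering argument relates the ratio in Theorem~\ref{gtheorem:Main}
to the existence of approximation schemes.

\begin{proposition}
Suppose that a deterministic polynomial time algorithm approximates the
logarithm of the reliability of every $n$-vertex network within an additive
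error of $\mathrm{err}(n)$. Let $0<c<1$ be fixed.\\
(a) If $\mathrm{err}(n)\le n^{1-c}$, then reliability admits an FPTAS.\\
(b) If $\mathrm{err}(n)\le n/(\ln n)^{1+c}$, then for every $0<\epsilon<1$,
reliability can be approximated within a factor of $\e^{\epsilon}$ in
deterministic time $\exp(O((n/\epsilon)^{1/(1+c)}))\cdot\poly(|G|)$.
\end{proposition}
\begin{proof}
Glue $M\ge2$ copies of $G$ at their roots. The resulting network has between
$M$ and $Mn$ vertices, and its reliability is $Z_G^M$. Run the algorithm on it
and divide the answer by $M$. In case (a) the error is at most $nM^{-c}$, and we
take $M=\lceil(n/\epsilon)^{1/c}\rceil$. In case (b) it is at most
$n/(\ln M)^{1+c}$, and we take
$M=\lceil\exp((n/\epsilon)^{1/(1+c)})\rceil$.
\end{proof}

\section{Conclusions}

We have shown that network reliability, and the random-cluster model throughout
$0\le q\le1$, can be approximated within a subexponential factor without
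randomness. Up to an additive $o(n)$, the logarithm of the partition function is
the sum of a term determined by the strong components and of terms determined
by small connected sets.

The main remaining question is whether reliability admits an FPTAS. Our
algorithm discards the mass of the large sets, and a substantially better ratio
would seem to require estimating it. It would also be interesting to treat
cluster weights $q>1$ and matroids that are not graphic, where our proof of
Lemma~\ref{lemma:Positive} does not apply.

\begin{thebibliography}{99}
\small

\bibitem{AHK18}
K.~Adiprasito, J.~Huh, and E.~Katz.
Hodge theory for combinatorial geometries.
\emph{Ann. of Math.} 188, 2018.

\bibitem{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting
bases of a matroid. In \emph{STOC}, 2019.

\bibitem{AOV18}
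N.~Anari, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials, entropy, and a deterministic approximation algorithm
for counting bases of matroids. In \emph{FOCS}, 2018.

\bibitem{Barv16}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{BK15}
A.~A. Bencz\'ur and D.~R. Karger.
Randomized approximation schemes for cuts and flows in capacitated graphs.
\emph{SIAM J. Comput.} 44, 2015.

\bibitem{BHKK08}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Computing the Tutte polynomial in vertex-exponential time.
In \emph{FOCS}, 2008.

\bibitem{DJ26}
D.~Dong and V.~Jain.
A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a
nonnegative matrix. arXiv:2609.11049, 2026.

\bibitem{FGZ26}
W.~Feng, H.~Guo, and Y.~Zhang.
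An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models.
arXiv:2609.26197, 2026.

\bibitem{GP14}
I.~Gorodezky and I.~Pak.
Generalized loop-erased random walks and approximate reachability.
\emph{Random Structures Algorithms} 44, 2014.

\bibitem{GJ19}
H.~Guo and M.~Jerrum.
A polynomial-time approximation algorithm for all-terminal network reliability.
\emph{SIAM J. Comput.} 48, 2019.

\bibitem{Karg99}
D.~R. Karger.
A randomized fully polynomial time approximation scheme for the all-terminal
network reliability problem. \emph{SIAM J. Comput.} 29, 1999.

\bibitem{KLM26}
S.~Kudria, J.~Luo, and M.~Majid.
Subexponential approximation of the permanent in deterministic polynomial time.
arXiv:2609.10516, 2026.

\bibitem{PR17}
V.~Patel and G.~Regts.
Deterministic polynomial-time approximation algorithms for partition functions
and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.

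\bibitem{PB83}
J.~S. Provan and M.~O. Ball.
The complexity of counting cuts and of computing the probability that a graph
is connected. \emph{SIAM J. Comput.} 12, 1983.

\bibitem{RC26}
\emph{Random cluster model on locally tree-like graphs for all non-negative
$q,w$}. Preprint, arXiv:2612.19358, 2026.

\bibitem{SS05}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz
local lemma. \emph{J. Stat. Phys.} 118, 2005.

\bibitem{YZ26}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}

\end{document}
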